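# A short proof of Sun's reconstruction theorem for virtual curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun attached a "virtual fundamental group" to a Galois section of a hyperbolic curve over a number field or a $p$-adic field. He showed that it determines the base field, the function field and, for certain types, the curve and the section. We give a short proof in all genera that uses none of his theory of virtual curves. It also removes his assumption of a rational point in genus one.

## 1. Introduction

An *arithmetic field* is a finite extension of $\mathbb Q$ or of some $\mathbb Q_p$. Let $X$ be a hyperbolic curve of type $(g,r)$ over an arithmetic field $k$, with smooth compactification $C$. Put $G=\mathrm{Gal}(\bar k/k)$, and let $s\colon G\to\pi_1(X)$ be a section. Let $X_2$ be the complement of the diagonal in $X\times_kX$, with projections $p_1,p_2$. The *virtual fundamental group* and its geometric part are
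$$\Pi=\Pi(X,s)=p_{1*}^{-1}(s(G))\subset\pi_1(X_2),\qquad \Delta=\ker(\Pi\to G).$$
If $s$ comes from a point $x\in X(k)$, then $\Pi=\pi_1(X\setminus\{x\})$. We make no such assumption.

**Theorem 1.**

(i) *From the abstract profinite group $\Pi$ one can construct a field $\mathrm{Base}(\Pi)$ and a hyperbolic curve $\mathrm{Scheme}(\Pi)$ over it, functorially in isomorphisms of profinite groups. The actions of $\Pi$ induced by conjugation factor through $G$, and there are compatible $G$-equivariant isomorphisms*
$$\mathrm{Base}(\Pi)\cong\bar k,\qquad \mathrm{Scheme}(\Pi)^{\rm cpt}\cong C_{\bar k}.$$
*In particular, $\Pi$ determines the function field of $X$ up to isomorphism.*

(ii) *If $g\ge2$, then $\mathrm{Scheme}(\Pi)$ is proper, and the quotient of $\Pi$ by all cuspidal inertia is $\pi_1(C)$. One can also construct functorially an extension $\mathrm{UC}(\Pi)$ of the function field of $\mathrm{Scheme}(\Pi)$, on which $\Pi$ acts through $\pi_1(C)$. It is equivariantly isomorphic to the function field of the universal pro-étale cover of $C$, compatibly with* (i).

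(iii) *Suppose that $X$ has type $(0,3)$, or has type $(1,1)$, or has no $k$-rational cusp (for example, $r=0$). If $\Pi(X,s)\cong\Pi(X',s')$, then some isomorphism of schemes $X\to X'$ carries the conjugacy class of $s$ to that of $s'$. Thus $\Pi$ determines $X$ and the $\mathrm{Aut}(\pi_1(X))$-orbit of $s$.*

### Previous results

The best previous results are Theorems A, B and C of Sun [S2], which build on his genus-zero paper [S1]. They give:

- part (i), stated in genus zero for the base field and function field, and in genus one under the assumption $X(k)\neq\emptyset$;
- part (ii);
- part (iii) for $\mathbb P^1\setminus\{0,1,\infty\}$ and for types $(1,1)$ and $(g,0)$.

Theorem 1 contains all three theorems. I know of no other proof of them. The recently announced $p$-adic section conjecture [O] would make $\Pi$ an ordinary fundamental group when $X$ is proper and $k$ is $p$-adic. It does not cover general curves over number fields, and we do not use it.

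### What is new

Sun's proof uses the general theory of virtual curves, inclusions of CAVC-type and virtual decuspidaloids. In genus one it passes to a field over which all cusps are rational, compares quotients by means of involutions, and ends with a Galois descent computation that needs a rational point.

We replace this by a dichotomy. The group $\Pi$ always fixes the cusp given by the diagonal.

- If it fixes no other cusp, then the diagonal is recognizable, and killing its inertia gives $\pi_1(X)$.
- If it fixes another cusp, then $C$ has a rational point, so there is no twist to descend. For $g\le1$, a cross-ratio or a difference map identifies the required quotients of $\Pi$ directly.

This also removes the genus-one hypothesis in (i) and gives the additional cases of (iii). The recovery of $\Delta$ and of the cusps, which [S2] imports from [S1], is proved in §3. In §5, which is not needed for Theorem 1, we reprove Sun's Theorem D without his appeal to [MT, Theorem F].

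Several ideas are borrowed. Counting cusps by a determinant is due to Mochizuki ([M3], [M4, Lemma 4.5]) and was adapted to virtual curves in [S1]. From Sun we take the use of Tamagawa's formula on a restricted family of open subgroups, the recovery of $s$ from the diagonal, the use of symmetries in (iii), and gluing by means of the Tate module. Our cross-ratio and difference maps are akin to the generalized projections of [HMM].

## 2. Background

Subgroups are closed, homomorphisms are continuous, and generation is topological. Fix a prime $\ell$, and let $\chi$ be the $\ell$-adic cyclotomic character.

### Quoted theorems

These concern only ordinary curves and Galois groups.

**(A) The absolute Grothendieck conjecture.** *Let $Y,Y'$ be hyperbolic curves over arithmetic fields. Every isomorphism $\pi_1(Y)\to\pi_1(Y')$ is induced by a unique isomorphism of universal pro-étale covers $\tilde Y\to\tilde Y'$. It respects the constant fields and descends to an isomorphism $Y\to Y'$.*

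Over number fields this is due to Tamagawa and Mochizuki, together with Neukirch–Uchida; see [M2, Corollary 1.3.5]. Over $p$-adic fields it is due to Mochizuki and Tsujimura [MT, Theorem D].

Call a profinite group $P$ a *curve group* if it is isomorphic to such a $\pi_1(Y)$. By (A), it functorially determines a tower
$$\tilde{\mathcal Y}(P)\to\mathcal Y(P)\to\operatorname{Spec}\mathcal F(P)$$
that is equivariantly isomorphic to $\tilde Y\to Y_{\bar k}\to\operatorname{Spec}\bar k$. Inner automorphisms act as deck transformations. Sun's constructions rest on (A) in the same way. An input of this kind is unavoidable: when $s$ comes from a point, Theorem 1 is itself an absolute anabelian theorem for an ordinary curve.

**(B) Galois groups of arithmetic fields** ([M4, Theorem 1.7], [M2, Proposition 1.2.1], [NSW, 7.4.1, 12.2.1]).

1. $G$ is finitely generated if and only if $k$ is $p$-adic.
2. A finitely generated normal subgroup of infinite index in $G$ is trivial.
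3. An automorphism of $\bar k$ commuting with an open subgroup of $G$ is trivial. (This is the slimness of $G_{\mathbb Q}$ and $G_{\mathbb Q_p}$. In the $p$-adic case, such an automorphism preserves a finite extension of $k$, so it is $\mathbb Q_p$-linear.)
4. The character $\chi$ has infinite order and is determined by the abstract group $G$.

**(C) Tamagawa's formula** ([M2, Lemmas 1.1.4, 1.1.5], [M4, Theorem 2.6(ii)]). For a finitely generated profinite group $H$ and a prime $q$, put
$$b_q(H)=\dim\mathrm{Hom}(H,\mathbb Q_q),\qquad d(H)=\max_q b_q(H)-\min_q b_q(H).$$
*If $Z$ is a hyperbolic curve over a finite extension $F$ of $\mathbb Q_p$, then $d(\pi_1(Z))=[F:\mathbb Q_p]$.*

### The geometry of $\Pi$

Let $U=X_{\bar k}\setminus\{x_0\}$ be a geometric fibre of $p_1$. The homotopy exact sequence gives $\Delta=\pi_1(U)$ [H, Proposition 2.4]. So $\Delta$ is free profinite of rank $2g+r$.

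Unless another curve is named, a *cusp* means a cusp of $U$. Cusps correspond bijectively to conjugacy classes of inertia groups in $\Delta$. Each inertia group is a copy of $\hat{\mathbb Z}(1)$ and is its own normalizer in $\Delta$ [M3, Proposition 1.2].

The cusps are the $r$ geometric cusps of $X$ and the *diagonal cusp* $\delta$. Write $c(x)$ for the position of the cusp $c$ in the fibre over $x$. Thus $\delta(x)=x$, and $c(x)$ is constant for $c\ne\delta$. The group $\Pi$ fixes $\delta$ and permutes the other cusps through $G$. Hence:

> The cusps fixed by $\Pi$ are $\delta$ and the $k$-rational cusps of $X$.

**Filling in cusps.** For a set $A$ of cusps, let $K_A\subset\Delta$ be generated by all inertia groups at cusps in $A$. Let $\varphi\colon X_2\to Y$ be a $k$-morphism to a hyperbolic curve. Suppose that $U\to Y_{\bar k}$ is an open immersion filling in exactly the cusps in $A$. Then
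$$\varphi_*\colon\Pi/K_A\xrightarrow{\ \sim\ }\pi_1(Y)\quad\text{over }G.\tag{1}$$
Indeed, both sides are extensions of $G$, and $\Delta\to\pi_1(Y_{\bar k})$ is onto with kernel $K_A$. Taking $\varphi=p_2$ gives
$$\Pi/K_\delta=\pi_1(X),\qquad \Pi/K_{\rm all}=\pi_1(C)\quad(g\ge2).\tag{2}$$

**The diagonal.** Let $I$ be an inertia group at $\delta$. Let $D\subset\pi_1(X_2)$ be the corresponding decomposition group of the diagonal divisor. It acts on $I=\hat{\mathbb Z}(1)$ by the cyclotomic character, and $p_{1*}$ identifies $D/I$ with $\pi_1(X)$. Since $N_\Delta(I)=I$, the group $D$ is the full normalizer of $I$. So $N_\Pi(I)=D\cap\Pi$, and $p_{1*}$ maps this group onto $s(G)$.

The two projections agree on the diagonal, so $p_{1*}|_D$ and $p_{2*}|_D$ are conjugate. Therefore
$$p_{2*}\bigl(N_\Pi(I)\bigr)\text{ is conjugate to }s(G).\tag{3}$$

## 3. Recovering $\Delta$ and the cusps

**Lemma 2.** *The subgroup $\Delta$ can be recovered from the abstract group $\Pi$.*

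*Proof.* By (B1), $\Pi$ is finitely generated exactly when $k$ is $p$-adic. If $k$ is a number field, (B1) and (B2) show that $\Delta$ is the largest finitely generated normal subgroup of $\Pi$.

Let $k$ be $p$-adic, and let $H\subset\Pi$ be open and contain $K_\delta$. Every homomorphism $f\colon H\to\mathbb Q_q$ kills $K_\delta$. Indeed, let $I$ be any inertia group at $\delta$. Since $N_H(I)$ has open image in $G$, it contains an element $\gamma$ whose $q$-adic cyclotomic character is some $u\ne1$. For $i\in I$ we get $f(i)=f(\gamma i\gamma^{-1})=uf(i)$, so $f(i)=0$.

By (2), $H/K_\delta$ is the fundamental group of a finite étale cover of $X$. So (C) gives
$$d(H)=d(H/K_\delta)=[\Pi:H\Delta]\,[k:\mathbb Q_p].\tag{4}$$

Now let $\lambda\colon\Pi\to\mathbb Z_\ell$ be any surjection. It kills $K_\delta$, so (4) applies to $H_n=\lambda^{-1}(\ell^n\mathbb Z_\ell)$. Hence
$$\lambda(\Delta)=0\iff d(H_n)=\ell^n d(\Pi)\text{ for all }n.$$
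The right side refers only to the group $\Pi$. Choose a $\lambda$ satisfying it; the unramified $\mathbb Z_\ell$-extension of $k$ provides one. The image of $\ker\lambda$ in $G$ has infinite index. By (B2), $\Delta$ is therefore the largest finitely generated normal subgroup of $\Pi$ contained in $\ker\lambda$. ∎

**Lemma 3.** *The inertia groups can be recovered from the abstract group $\Pi$. Hence so can the set of cusps with its $\Pi$-action, and the type $(g,r)$.*

*Proof.* By Lemma 2 and (B4), we know $\Delta$ and $\chi$. Let $V\subset\Delta$ be open. Let $U_V\to U$ be the corresponding cover, of genus $h$ and with $n=n(V)\ge1$ cusps. For $M=V^{\rm ab}\otimes_{\hat{\mathbb Z}}\mathbb Q_\ell$ there is an exact sequence
$$0\to\mathbb Q_\ell(1)^{n-1}\to M\to H_1(U_V^{\rm cpt},\mathbb Q_\ell)\to0.$$
The last term has dimension $2h$ and carries the symplectic Weil pairing, with values in $\mathbb Q_\ell(1)$.

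Choose an open subgroup of $\pi_1(X_2)$ that meets $\Delta$ in $V$. It realizes $U_V$ as a fibre of a family of hyperbolic curves over a finite étale cover of $X$ [H, Proposition 2.3]. The sequence and the pairing exist in this family, once the base is enlarged to split the cusps. So they are equivariant for an open subgroup of $\Pi$. On that subgroup,
$$\det M=\chi^{w},\qquad w=h+n-1.$$
As $\chi$ has infinite order, this equation determines the integer $w$. Since $\dim M=2h+n-1$, we recover
$$n(V)=2w-\dim M+1.\tag{5}$$

Next let $N\subset\Delta$ be open and normal. For $a\in\Delta/N$, let $f_N(a)$ be the number of cusps of $U_N$ fixed by $a$. If $V$ is the preimage of $\langle a\rangle$, Burnside's orbit formula gives
$$\sum_{b\in\langle a\rangle}f_N(b)=|\langle a\rangle|\,n(V).$$
All generators of $\langle a\rangle$ have the same fixed points. So this determines $f_N(a)$, by induction on the order of $a$.

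By compactness, an element of $\Delta$ lies in an inertia group exactly when it fixes a cusp of every $U_N$. We thus know the union of the inertia groups. They are procyclic, and none properly contains another, because they are abelian and self-normalizing. So they are the maximal procyclic subgroups contained in this union.

Finally, there are $r+1$ cusps, and $\Delta$ has rank $2g+r$. ∎

## 4. Proof of Theorem 1

### Parts (i) and (ii)

By Lemma 3, the group $\Pi$ determines which of the following four cases holds, as well as the subgroups $K_A$.

**Case 1: $g\ge2$.** By (2), $P=\Pi/K_{\rm all}$ is the curve group $\pi_1(C)$. Put $\mathrm{Base}(\Pi)=\mathcal F(P)$ and $\mathrm{Scheme}(\Pi)=\mathcal Y(P)$. Let $\mathrm{UC}(\Pi)$ be the function field of $\tilde{\mathcal Y}(P)$. These have the required properties by (A).

**Case 2: $g\le1$, and $\Pi$ fixes exactly one cusp.** That cusp is $\delta$, so we know the curve group $P=\Pi/K_\delta=\pi_1(X)$. Again put $\mathrm{Base}(\Pi)=\mathcal F(P)$ and $\mathrm{Scheme}(\Pi)=\mathcal Y(P)$.

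In the remaining cases $X$ has a rational cusp, so $C(k)\ne\emptyset$.

**Case 3: $g=0$, and $\Pi$ fixes at least two cusps.** Here $C\cong\mathbb P^1_k$. So it suffices to construct $\mathrm{Base}(\Pi)$ and to let $\mathrm{Scheme}(\Pi)$ be $\mathbb P^1\setminus\{0,1,\infty\}$ over it.

Let $\Pi_0$ be the kernel of the action of $\Pi$ on the cusps. It is the virtual fundamental group of $X_{k_0}$ and the restricted section, for a finite Galois extension $k_0/k$. For each set $S=\{a,b,c\}$ of three cusps, put $Q_S=\Pi_0/K_{{\rm all}\setminus S}$.

Let $\varphi_S(x,y)$ be the cross-ratio, that is, the image of $y$ under the isomorphism $C\to\mathbb P^1$ taking $a(x),b(x),c(x)$ to $0,1,\infty$. This defines a morphism
$$\varphi_S\colon(X_2)_{k_0}\to\mathbb P^1_{k_0}\setminus\{0,1,\infty\}.$$
On $U$ it fills in exactly the cusps outside $S$. By (1), $Q_S$ is a curve group, and $\mathcal F(Q_S)$ is $\Pi_0$-equivariantly isomorphic to $\bar k$.

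By (B3), there is exactly one $\Pi_0$-equivariant isomorphism between any two of the fields $\mathcal F(Q_S)$. Identify the fields along these isomorphisms, and call the result $\mathrm{Base}(\Pi)$. This involves no choices, so it is functorial.

Transport the resulting action of $\Pi$ to $\bar k$ and call it $\rho$. It agrees with the Galois action $\gamma\mapsto\bar\gamma$ on the normal subgroup $\Pi_0$. So, for every $\gamma\in\Pi$, the automorphism $\bar\gamma^{-1}\rho(\gamma)$ commutes with $\mathrm{Gal}(\bar k/k_0)$. By (B3), $\rho(\gamma)=\bar\gamma$.

**Case 4: $g=1$, and $\Pi$ fixes at least two cusps.** For each fixed cusp $c$, put $Q_c=\Pi/K_{{\rm all}\setminus\{c\}}$. To identify this group, choose an origin $0\in C(k)$ and apply (1) to
$$\varphi_c\colon X_2\to C\setminus\{0\},\qquad \varphi_c(x,y)=y-c(x).$$
We find that $Q_c$ is a curve group, and we obtain a $\Pi$-equivariant isomorphism
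$$\beta_c\colon\mathcal Y(Q_c)\xrightarrow{\ \sim\ }(C\setminus\{0\})_{\bar k}.$$

The abelianized fundamental group of each $\mathcal Y(Q_c)$ is the same group $T=\Delta/K_{\rm all}$. The maps $\varphi_c|_U$ differ by translations, so the $\beta_c$ all induce the same map on $T$. Thus
$$\beta_{c'}^{-1}\beta_c\colon\mathcal Y(Q_c)\to\mathcal Y(Q_{c'})$$
is $\Pi$-equivariant and induces the identity on $T$.

It is the only isomorphism with these two properties. Indeed, (B3) determines it on the constant field, and an automorphism of an elliptic curve is determined by its action on the Tate module. So these isomorphisms depend only on the group $\Pi$.

Identify the curves $\mathcal Y(Q_c)\to\operatorname{Spec}\mathcal F(Q_c)$ along them. Call the result $\mathrm{Scheme}(\Pi)\to\operatorname{Spec}\mathrm{Base}(\Pi)$. It is functorial, and any $\beta_c$ gives the required equivariant isomorphisms.

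In all four cases, the function field of $X$ is isomorphic to the field of $\Pi$-invariant rational functions on $\mathrm{Scheme}(\Pi)$. This proves (i) and (ii).

### Part (iii)

We first show that, under the hypothesis of (iii),
$$\text{every $\Pi$-fixed cusp $c$ is carried to $\delta$ by an automorphism of $\Pi$.}\tag{6}$$
We may assume $c\ne\delta$. Then $c$ is a rational cusp of $X$, so $X$ has type $(1,1)$ or $(0,3)$.

- In type $(1,1)$, take $c$ as origin and put $\tau(x,y)=(x,\,x-y)$.
- In type $(0,3)$, choose a coordinate in which $c=\infty$ and the other two cusps of $X$ are $\pm\sqrt a$, with $a\in k^\times$. Put $\tau(x,y)=\bigl(x,\ (xy-a)/(y-x)\bigr)$. On the fibre over $x$, this exchanges $x$ with $\infty$ and $\sqrt a$ with $-\sqrt a$.

In both cases $\tau$ is an involution of $X_2$ over $X$ that exchanges $c$ and $\delta$. It induces an automorphism of $\pi_1(X_2)$ over $\pi_1(X)$, which therefore preserves $\Pi$. This proves (6).

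Let $\theta\colon\Pi(X,s)\to\Pi(X',s')$ be an isomorphism. By Lemma 3, $\theta^{-1}(\delta')$ is a fixed cusp. By (6), we may assume it is $\delta$. By (2), $\theta$ then induces an isomorphism $\pi_1(X)\to\pi_1(X')$. By (3), this carries the image of $s$ to a conjugate of the image of $s'$. By (A), it comes from an isomorphism $X\to X'$. ∎

## 5. Sun's geometricity criterion

**Theorem 4** ([S2, Theorem D]). *Let $X/k$ and $X'/k'$ be hyperbolic curves of types $(0,3)$ and $(1,3)$ over arithmetic fields, with sections $s$ and $s'$. Suppose that $\Pi'=\Pi(X',s')$ is embedded as an open subgroup of $\Pi=\Pi(X,s)$, with $\Pi'\cap\Delta=\Delta'$. Then $[\Delta:\Delta']=2$, and $s,s'$ come from rational points $x\in X(k)$, $x'\in X'(k')$. In particular, $\Delta\subset\Pi$ and $\Delta'\subset\Pi'$ are the geometric and arithmetic fundamental groups of $X\setminus\{x\}$ and $X'\setminus\{x'\}$.*

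We use two more published facts.

**(D)** In a free product of two profinite groups, every finite subgroup is conjugate into a factor. The centralizer of a nontrivial element of a factor lies in that factor [HR].

**(E)** Distinct rational points of a hyperbolic curve over an arithmetic field give non-conjugate sections [M1, Theorem C].

*Proof.* The groups $\Delta$ and $\Delta'$ are free of ranks $3$ and $5$, so the index is $2$ by Schreier's formula. Until the last step, assume $\Pi'\Delta=\Pi$. Then $\Pi'/\Delta'=G$.

*An involution.* For open $V\subset\Delta'$, formula (5) gives the same number in $\Pi'$ as in $\Pi$. By the proof of Lemma 3, the inertia groups of $\Delta'$ are therefore the intersections with $\Delta'$ of those of $\Delta$. Since $n(\Delta')=4$, the double cover of $U$ is ramified at all four cusps. The cusp below $\delta'$ is fixed by $\Pi$. By (6), we may change the embedding so that it is $\delta$.

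Let $I$ be an inertia group at $\delta$, and put $I'=I\cap\Delta'$. The subgroup $K_{\delta'}$ is normal in $\Pi$. Put $P=\Pi/K_{\delta'}$, and let $\iota\in P$ be the image of a generator of $I$. It has order $2$. Since a generator of $I$ belongs to a basis of $\Delta$, we have
$$P=\pi_1(X')\rtimes\langle\iota\rangle,\qquad \Delta/K_{\delta'}=\langle\iota\rangle\amalg\hat F_2.$$
By (D), the centralizer $Z$ of $\iota$ in $P$ meets $\Delta/K_{\delta'}$ in $\langle\iota\rangle$. So any subgroup of $Z$ that contains $\iota$ and surjects onto $G$ equals $Z$. This applies to the image of $N_\Pi(I)=N_{\Pi'}(I')\,I$. By (3), after conjugating $s'$, we get $Z=s'(G)\times\langle\iota\rangle$.

*Its fixed point.* By (A), $P$ acts on $\tilde X'$. By (B3), $\iota$ acts trivially on the constants, so it induces a $k'$-automorphism $\sigma$ of $X'$. The element $\iota$ represents the deck transformation of a double cover of $\mathbb P^1$ branched at four points. So it fixes each cusp, and it acts as $-1$ on $\Delta'$ modulo inertia.

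Hence $\sigma$ has the form $y\mapsto a-y$ on the geometric compactification of $X'$, and has four fixed points there. Three are the cusps of $X'$. The fourth is therefore a rational point $x'\in X'(k')$.

The quotient $W=X'/\sigma$ has type $(0,3)$. The cover $\tilde X'\to W$ is Galois with group $P$. It is branched only over the image $w$ of $x'$, with inertia groups of order $2$. By (D), $\langle\iota\rangle$ is the inertia group of some point over $x'$. The decomposition group of that point centralizes $\iota$, contains it and surjects onto $G$. So it is $Z$. Hence $s'$ comes from $x'$.

Killing the conjugates of $\iota$ in $P$ gives $\pi_1(X)=\Pi/K_\delta\cong\pi_1(W)$. The image of $Z$ is a conjugate of $s(G)$ by (3), and it is a decomposition group of $w$. By (A), $s$ comes from a rational point of $X$.

*The general case.* The group $\Pi'\Delta$ is the virtual fundamental group of $X$ over a finite extension of $k$. By the case just treated, $s'$ comes from a rational point, and $s(G_1)$ fixes a closed point $\tilde x$ of $\tilde X$ for some open normal subgroup $G_1\subset G$.

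Apply (E) to the finite covers of $X$ given by arbitrarily small open subgroups containing $s(G_1)$. It shows that $\tilde x$ is the only closed point fixed by $s(G_1)$. Since $s(G)$ normalizes $s(G_1)$, it also fixes $\tilde x$. So $s$ comes from a point of $X(k)$. ∎
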